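\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\dAP}{\texorpdfstring{$d$-\textsc{dimAP}\xspace}{d-dimAP}}
\newcommand{\dAPplus}{\texorpdfstring{$d$-\textsc{dimAP}+\xspace}{d-dimAP+}}

\title{Round robin for $d$-dimensional arrangement with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Minimum $d$-Dimensional Arrangement Problem with fixed points (\dAPplus) asks us to place the $n$ vertices of a graph at distinct points of $\Z^d$, with $k$ of the positions prescribed, so that the total weighted edge length is as small as possible. For every fixed $d$, Gupta and Sidiropoulos gave an $O(k^{1/d}\log n)$-approximation. With a second algorithm they obtained an $O(k\log^2 n)$-approximation for the bounded variant, in which the vertices must fill a grid of exactly $n$ points.

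We give one short proof of both results. We embed the spreading metric into a tree, cut the sequence of leaves at the terminals, and deal the resulting $k$ lists in round-robin order onto a single space-filling curve. No $0$-Extension algorithm is needed, and there are no collisions to repair. The argument also improves the ratio for the bounded variant to $O(k^{1/d}\log n)$, which matches the exponent of $k$ in the known hardness result.
\end{abstract}

\section{Introduction}

The Minimum $d$-Dimensional Arrangement Problem (\dAP) is a basic model of placement in chip design. An instance consists of a graph $G=(V,E)$ on $n\geq 2$ vertices, with nonnegative edge weights. An \emph{arrangement} is an injection $f:V\to\Z^d$, and we want one of least \emph{cost}
\[
\sum_{\{u,v\}\in E} w_{uv}\cdot\|f(u)-f(v)\|_2 .
\]
The dimension $d\geq 1$ is a constant throughout.

On a real chip some components cannot be moved. The problem \dAPplus models this by adding to the instance a set $T\subseteq V$ of $k\geq 1$ \emph{terminals} and an injection $f_0:T\to\Z^d$, with which $f$ must agree. It was posed by Vygen, and its approximability was first studied by Gupta and Sidiropoulos~\cite{GS}. Our purpose is to give a simpler proof of their approximation guarantees.

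\subsection{Previous work on \dAP\ and \dAPplus}

Without terminals, the approximation ratio was brought down from $O(\log^2 n)$, due to Hansen~\cite{Hansen}, to $O(\log n\log\log n)$ by Even, Naor, Rao and Schieber~\cite{ENRS}, and then to $O(\log n)$ by Rotter and Vygen~\cite{RV}. The last algorithm solves the \emph{spreading metric} LP of~\cite{ENRS}, applies the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT}, and writes the leaves of the tree along a space-filling curve.

Gupta and Sidiropoulos~\cite{GS} added the distances between terminals to this LP, and proved the ratio $O(k^{1/d}\log n)$ for \dAPplus (their Theorem~2.2). They divide the tree into one cluster per terminal, using a strengthened form of the connected $0$-Extension theorem of Englert et al.~\cite{EGKRTT}, and reroute the cut edges through the terminals. The clusters are laid out separately and dilated onto disjoint translates of a sublattice. A local correction then returns the terminals to their places. We know of no later simplification or improvement.

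\subsection{The bounded and the unbounded case}

The problem defined above is \emph{unbounded} \dAPplus. In \emph{bounded} \dAPplus we have $n=r^d$, and both $f_0$ and $f$ take values in $\{1,\ldots,r\}^d$. There is then no room to dilate, and \cite[Theorem~3.5]{GS} reaches the ratio $O(k\log^2 n)$ in another way.\footnote{The first paragraph of \cite[Section~1.3]{GS} attaches the ratio $O(k^{1/d}\log n)$ to the bounded case. The table and the theorems of that paper show that the unbounded case is meant.} Each cluster is broken into random pieces of geometrically growing sizes. Each piece is assigned a region of the grid, and is mapped with a random shift onto a substitute for a space-filling curve of that region. The resulting ratio does not get better as $d$ grows, and the authors ask for a better substitute in order to remedy this.

\subsection{Our results}

We treat the two cases together. Given any cube $Q\subset\Z^d$ that has at least $n$ points and contains $f_0(T)$, we find a solution inside $Q$ whose cost is $O(k^{1/d}\log n)$ times the \emph{unbounded} optimum (Theorem~\ref{thm:main}). This compares with the earlier bounds as follows.

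\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
\textbf{Problem} & \textbf{Ratio in \cite{GS}} & \textbf{Ratio here} & \textbf{Hardness \cite{GS}}\\
\hline\hline
Unbounded \dAPplus & $O(k^{1/d}\log n)$ & $O(k^{1/d}\log n)$ & $\Omega(k^{1/(2d)-\eps})$\\
\hline
Bounded \dAPplus & $O(k\log^2 n)$ & $O(k^{1/d}\log n)$ & $\Omega(k^{1/d-\eps})$\\
\hline
\end{tabular}
\end{center}

The last column is quoted for comparison only. A third algorithm in \cite[Appendix~C]{GS} achieves the ratio $O((k/\eps)^{1/d}\log n)$ by enlarging the grid by a factor of $1+\eps$. Our theorem shows that the enlargement is unnecessary.

Apart from the ellipsoid method, the one result that we use without proof is the tree embedding theorem of~\cite{FRT}. It is a statement about general metrics, involving neither terminals nor grids, and the proofs in~\cite{GS} depend on it as well.

\subsection{Our techniques}

We follow the route of~\cite{ENRS,RV} from the LP to a curve. From~\cite{GS} we take the terminal constraints, and the plan of forming one group of vertices per terminal and interleaving the groups. The simplification lies in how these last two steps are done.

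\paragraph{Forming the groups.}
We traverse the tree, always entering first the subtrees that contain a terminal, and attach each vertex to the most recent terminal. If two vertices are attached to different terminals, then both terminals lie below the lowest common ancestor of the two vertices. So the tree has already paid for a detour through them. This is a version of the folklore retraction of an ultrametric onto a subset, and it replaces $0$-Extension.

\paragraph{Merging the groups.}
We interleave in one dimension, and only afterwards pass to $d$ dimensions. Fix one closed space-filling curve for all of $Q$, and think of its points as time slots. Each group is a job, released at the slot prescribed for its terminal. Under round-robin scheduling a job receives at least one slot in every $k$ until it is finished, and the curve turns this slowdown by $k$ into a stretch by $k^{1/d}$. Round robin never idles while work is waiting, so from a suitable starting point it finishes in one lap, even if there is no slot to spare. This is why the bounded case needs no extra argument.

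\medskip
The individual tools are classical. The starting point is chosen as in the gas station puzzle, a form of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}. The curve is Peano's~\cite{Peano}, adapted to arbitrary side lengths and closed up by the usual folding of a cycle onto a path. See~\cite{NRS} for much sharper locality bounds for such curves in the plane.

\subsection{Organization}

Section~\ref{sec:algo} gives the algorithm and its analysis, for all $d$ at once. The two elementary lemmas that it uses, on round robin and on the curve, are proved in Sections~\ref{sec:robin} and~\ref{sec:curve}.

\section{An algorithm for bounded and unbounded \dAPplus}
\label{sec:algo}

A \emph{box} is a product of $d$ nonempty intervals of integers, and its \emph{sides} are the cardinalities of these intervals. A \emph{cube} is a box with equal sides. Fix an instance of \dAPplus and a cube $Q\supseteq f_0(T)$ with $N=|Q|\geq n$. Coordinates are written in binary, so $N$ may be exponentially large. Let $\OPT$ be the optimum of the unbounded problem. To keep distances integral we work with $\|\cdot\|=\|\cdot\|_\infty$, which satisfies $\|z\|\leq\|z\|_2\leq\sqrt d\,\|z\|$.

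\subsection{The linear program}

Let $a_1\leq a_2\leq\cdots$ be the norms of the nonzero points of $\Z^d$, listed with multiplicity. We use the relaxation of~\cite{ENRS,GS} in the following form:
\begin{align}
\min\ \sum_{\{u,v\}\in E} & w_{uv}\cdot\rho(u,v) \tag{LP}\label{lp}\\
\sum_{v\in S}\rho(u,v) &\geq a_1+\cdots+a_{|S|-1} && \forall\, S\subseteq V,\ u\in S \label{eq:spread}\\
\rho(s,t) &= \|f_0(s)-f_0(t)\| && \forall\, s,t\in T \label{eq:pins}\\
\rho &\ \text{ is a metric on } V. \notag
\end{align}
Any arrangement $f$ extending $f_0$ gives the feasible solution $\rho(u,v)=\|f(u)-f(v)\|$, so the value of \eqref{lp} is at most $\OPT$. The constraints~\eqref{eq:spread} can be separated by sorting the vertices by their distance from each $u$. Hence the ellipsoid method finds an optimal $\rho$ in polynomial time.

We need only one consequence of~\eqref{eq:spread}. Writing $\diam$ for the diameter under $\rho$, we have
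\begin{equation}\label{eq:size}
(|S|-1)^{1/d}\leq 6\cdot\diam(S)\qquad\text{for all } S\subseteq V \text{ with } |S|\geq 2.
\end{equation}
Indeed, counting the points of norm at most $a_j$ gives $j<(2a_j+1)^d\leq(3a_j)^d$. So for $m=|S|-1$ we get $m\cdot\diam(S)\geq a_1+\cdots+a_m\geq\frac13\int_0^m x^{1/d}\,dx\geq\frac16 m^{1+1/d}$.

\subsection{Rounding}

\paragraph{Step 1: Embedding into a tree.}
We apply the following theorem to $\rho$.

\begin{theorem}[Fakcharoenphol, Rao and Talwar~\cite{FRT}]\label{thm:frt}
Given an $n$-point metric $(V,\rho)$ and nonnegative weights $w_{uv}$ on pairs of points, one can compute in polynomial time a rooted tree $F$ with positive edge lengths, whose leaves are the points of $V$ and are all equally far from the root, and whose path metric $\rho_F$ satisfies
\[
\rho_F(u,v)\geq\rho(u,v)\ \text{ for all } u,v\in V,
\qquad
\sum_{\{u,v\}} w_{uv}\cdot\rho_F(u,v)\leq O(\log n)\sum_{\{u,v\}} w_{uv}\cdot\rho(u,v).
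\]
\end{theorem}

This is the derandomized form of their embedding into hierarchically well-separated trees. Call the set of leaves below a node of $F$ a \emph{cluster}. The distance between two leaves is twice the distance from their lowest common ancestor to any leaf below it. Therefore the smallest cluster $S$ containing $u$ and $v$ satisfies
\begin{equation}\label{eq:cluster}
\diam(S)\leq\rho_F(u,v).
\end{equation}

\paragraph{Step 2: Cutting the leaves into lists.}
Order the children of each node of $F$ so that those whose clusters contain a terminal come first, and read the leaves from left to right. In this ordering of $V$,
\begin{equation}\label{eq:order}
\text{every cluster is an interval, and if it contains a terminal then it begins with one.}
\end{equation}
The second part follows by descending repeatedly to the first child. In particular the whole ordering begins with a terminal. Cutting it just before each terminal gives $k$ lists $L_1,\ldots,L_k$, where $L_i$ begins with its only terminal $t_i$.

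\paragraph{Step 3: Turning the cube into a cycle.}
We identify $Q$ with $\Z_N$, the integers modulo $N$, by means of the next lemma, and we set $p_i=h^{-1}(f_0(t_i))$.

\begin{lemma}\label{lem:curve}
There is a bijection $h:\Z_N\to Q$ such that $\|h(p+m)-h(p)\|\leq 20\,m^{1/d}$ for all $p\in\Z_N$ and all integers $m\geq 0$. Both $h$ and $h^{-1}$ can be evaluated in polynomial time.
\end{lemma}

\paragraph{Step 4: Placing the lists on the cycle.}
The remaining task is one-dimensional.

\begin{lemma}\label{lem:robin}
Let $V$ be partitioned into nonempty lists $L_1,\ldots,L_k$, where $|V|=n\leq N$, and let $p_1,\ldots,p_k\in\Z_N$ be distinct. In time polynomial in $n$ and $\log N$, one can find an injection $g:V\to\Z_N$ such that
\begin{itemize}
\item[(a)] the first vertex of each $L_i$ is mapped to $p_i$, and
\item[(b)] if $v$ immediately follows $u$ in a list, then $g(v)\in g(u)+\{1,\ldots,k\}$.
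\end{itemize}
\end{lemma}

The algorithm outputs $f=h\circ g$. This is an injection from $V$ into $Q$, and by~(a) it extends $f_0$.

\subsection{Analysis}

\begin{lemma}\label{lem:stretch}
All distinct $u,v\in V$ satisfy $\|f(u)-f(v)\|\leq 241\,k^{1/d}\cdot\rho_F(u,v)$.
\end{lemma}

\begin{proof}
Let $S$ be the smallest cluster containing $u$ and $v$. Suppose that $x,y\in S$ belong to the same list. Since $S$ is an interval, they are at most $|S|-1$ places apart in that list. By Lemma~\ref{lem:robin}(b), $g(x)$ and $g(y)$ are at most $k(|S|-1)$ steps apart on the cycle. Lemma~\ref{lem:curve} and~\eqref{eq:size} now give
\begin{equation}\label{eq:samelist}
\|f(x)-f(y)\|\leq 20\,\bigl(k(|S|-1)\bigr)^{1/d}\leq 120\,k^{1/d}\cdot\diam(S).
\end{equation}
By~\eqref{eq:cluster}, this settles the case in which $u$ and $v$ are in the same list.

Otherwise let $s$ and $t$ be the terminals that begin the lists of $u$ and $v$. By symmetry we may assume that $s\leq u<t\leq v$ in the ordering of Step~2. The interval $S$ contains $t$, so by~\eqref{eq:order} it begins with a terminal. As $s$ is the last terminal at or before $u$, it follows that $s\in S$ too. We apply~\eqref{eq:samelist} to the pairs $u,s$ and $t,v$, and~\eqref{eq:pins} to the pair $s,t$:
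\[
\|f(u)-f(v)\|\leq\|f(u)-f(s)\|+\rho(s,t)+\|f(t)-f(v)\|\leq(240\,k^{1/d}+1)\cdot\diam(S).
\]
Again~\eqref{eq:cluster} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\geq 1$. Given an instance of \dAPplus and a cube $Q\supseteq f_0(T)$ with $|Q|\geq n$, one can compute in polynomial time an injection $f:V\to Q$ that extends $f_0$ and has cost $O(k^{1/d}\log n)\cdot\OPT$. In particular, both unbounded and bounded \dAPplus can be approximated within a factor of $O(k^{1/d}\log n)$ in polynomial time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stretch} and Theorem~\ref{thm:frt}, the cost of $f$ is at most
\[
241\sqrt d\,k^{1/d}\sum_{\{u,v\}\in E}w_{uv}\cdot\rho_F(u,v)
\leq O(k^{1/d}\log n)\sum_{\{u,v\}\in E}w_{uv}\cdot\rho(u,v),
\]
and the last sum is at most $\OPT$. For the unbounded problem take $Q=\{-M,\ldots,M\}^d$ with $M=n+\max_{t\in T}\|f_0(t)\|$. For the bounded problem take $Q=\{1,\ldots,r\}^d$, and note that the bounded optimum is at least $\OPT$.
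\end{proof}

\subsection{Interleaving by round robin}
\label{sec:robin}

\begin{proof}[Proof of Lemma~\ref{lem:robin}]
Call $p_i$ the \emph{pin} of $L_i$. Number the lists so that $0\leq p_1<\cdots<p_k<N$, and choose an index $j$ that minimizes
\[
\phi(j)=|L_1|+\cdots+|L_{j-1}|-p_j .
\]
We visit the positions $p_j,p_j+1,\ldots,p_j+N-1$ of $\Z_N$ in this order, keeping a queue of lists that is initially empty. To \emph{serve} a list means to map its first unplaced vertex to the current position and then, unless the list is finished, to put the list at the back of the queue. At a pin $p_i$ we serve $L_i$. At any other position we remove the list at the front of the queue and serve it; if the queue is empty, the position stays vacant. A run of vacant positions can be skipped in one step, so the running time is polynomial. No position is used twice, and (a) holds.

We claim that every vertex is placed. If not, the queue is nonempty at the end. Consider the last position that was reached with an empty queue; the first position is one such. The queue is nonempty afterwards, so this position is a pin $p_i$. Let $A$ be the arc $p_i,p_i+1,\ldots,p_j-1$, which is the whole cycle if $i=j$, and let $W$ be the total length of the lists with pins in $A$. These lists fill every position of $A$, and one of them is still unfinished. Hence $W>|A|$. But
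\[
W-|A|=
\begin{cases}
\phi(j)-\phi(i) & \text{if } i<j,\\
\phi(j)-\phi(i)+n-N & \text{if } i\geq j,
\end{cases}
\]
and both expressions are at most $0$, a contradiction.

For (b), let $v$ immediately follow $u$ in a list $L$. Between the placement of $u$ and that of $v$, the list $L$ waits in the queue, so no position stays vacant. Any other list is served at most once in this period, because it then either is finished or stands behind $L$. So at most $k-1$ positions lie strictly between $g(u)$ and $g(v)$.
\end{proof}

\subsection{Finding a closed curve}
\label{sec:curve}

Lemma~\ref{lem:curve} is the usual locality property of space-filling curves. We include a proof because the side of $Q$ need not be a power of $2$ or $3$.

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
We list the points of any box, from a given corner to the opposite corner, so that consecutive points are at $\ell_\infty$-distance $1$. If all sides are at most $2$, any order with the given ends will do. Otherwise write the box as $I\times B$, where $\ell=|I|\geq 3$ is a longest side. By symmetry we may assume that we must go from $(\min I,y)$ to $(\max I,y')$, where $y$ and $y'$ are opposite corners of $B$. Split $I$ into consecutive intervals $I_1,I_2,I_3$ of sizes $\lfloor\ell/3\rfloor$ or $\lceil\ell/3\rceil$, and list the three boxes $I_c\times B$ recursively, in turn:
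\[
(\min I_1,y)\leadsto(\max I_1,y'),\quad
(\min I_2,y')\leadsto(\max I_2,y),\quad
(\min I_3,y)\leadsto(\max I_3,y').
\]
Let $q_0,\ldots,q_{N-1}$ be the resulting listing of $Q$. The recursion has depth at most $\log_2 N$, and we can pass between $i$ and $q_i$ in polynomial time by following one branch of it.

Whenever a box with longest side $\ell$ is split, all sides of its three children are at least $\ell/5$. This follows by induction, since $Q$ is a cube, longest sides never grow, and $\lfloor\ell/3\rfloor\geq\ell/5$ for $\ell\geq 3$. Given $m\geq 1$, put $\lambda=5m^{1/d}$, and consider the maximal boxes of the recursion whose sides are all at most $\lambda$. They partition the listing into consecutive blocks. Unless $Q$ is the only block, each block has a parent with a side greater than $\lambda$, and so has more than $(\lambda/5)^d=m$ points. Thus $q_i$ and $q_{i+m}$ lie in one block or in two consecutive blocks, and
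\[
\|q_{i+m}-q_i\|\leq(\lambda-1)+1+(\lambda-1)<10\,m^{1/d}.
\]

Finally, let $h$ run up through the even indices and back down through the odd ones, in the order $q_0,q_2,q_4,\ldots,q_5,q_3,q_1$. One step on $\Z_N$ changes the index by at most $2$. Therefore $\|h(p+m)-h(p)\|\leq 10\,(2m)^{1/d}\leq 20\,m^{1/d}$.
\end{proof}

\end{document}
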